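\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}

\title{A Short Proof of the Dimension Formula for the Boundary of the
Support of Super-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X(t,x)$ be the density of super-Brownian motion on the line. Mueller,
Mytnik and Perkins proved that $P(0<X(t,x)\le a)$ has order
$a^{2\lambda_0-1}$, and that the boundary of the zero set of $X(t,\cdot)$ has
Hausdorff dimension at most $2-2\lambda_0$, with equality on an event of
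positive probability. Here $-\lambda_0$ is the lead eigenvalue of a killed
Ornstein--Uhlenbeck generator. We derive both results from one comparison,
which traps the distance from the very singular solution of the log-Laplace
equation between two solutions of the linearized equation. No modulus of
continuity and no pointwise two-point estimate is needed. The proof also shows
that the boundary has finite $(2-2\lambda_0)$-dimensional measure, and gives
the lower bound for the boundary of the closed support.
\end{abstract}

\section{Introduction}\label{intro}

Let $X(t,x)$, $t>0$, $x\in\R$, be the continuous density of a super-Brownian
motion $X_t(dx)$, started under $P_{X_0}$ from a finite measure $X_0$. It
solves
\[
\frac{\partial X}{\partial t}=\frac12\frac{\partial^2X}{\partial x^2}
+\sqrt X\,\dot W,\qquad X\ge0,
\]
with $\dot W$ a space-time white noise. Write $S_t$ for the closed support of
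$X_t$ and put
\[
BZ_t=\partial\{x:X(t,x)=0\}=\{x\in S_t:X(t,x)=0\}.
\]
By continuity of the density, $\partial S_t\subset BZ_t$. Mueller, Mytnik and
Perkins \cite{MMP} answered two questions about this interface.
\begin{enumerate}
\item How likely is $X(t,x)$ to be positive but small?
\item What is the Hausdorff dimension of $BZ_t$?
\end{enumerate}
Our purpose is to reach their answers by a short route.

To state them, define $V^\lambda$ (for $\lambda>0$) and $U$ by
\[
e^{-V^\lambda_t(x)}=E_{\delta_x}\bigl(e^{-\lambda X(t,0)}\bigr),\qquad
e^{-U_t(x)}=P_{\delta_x}(X(t,0)=0).
\]
Then $V^\lambda\uparrow U$ as $\lambda\uparrow\infty$. These functions solve
\begin{equation}\label{pde}
\partial_tv=\tfrac12\partial_x^2v-\tfrac12v^2 .
\end{equation}
The first has initial value $\lambda\delta_0$, and the second is the very
singular solution of \cite{BPT,KP}. If $F=U_1$, scaling gives
\begin{equation}\label{scale}
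V^\lambda_t(x)=\lambda^2V^1_{\lambda^2t}(\lambda x),\qquad
U_t(x)=t^{-1}F(x/\sqrt t).
\end{equation}
Let $m$ be the standard normal law and $Lh=\frac12h''-\frac x2h'$ the
Ornstein--Uhlenbeck generator. Denote by $-\lambda_0$ the largest eigenvalue
of $L-F$ on $L^2(m)$. As in \cite{MMP}, $\frac12<\lambda_0<1$; we prove this
in Proposition~\ref{lam}.

\begin{theorem}\label{tail}
(a) There is a $C$ such that for all $X_0$, $a,t>0$ and $x\in\R$,
\[
P_{X_0}(0<X(t,x)\le a)\le CX_0(\R)\,t^{-1/2-\lambda_0}a^{2\lambda_0-1}.
\]
(b) For each $K\ge1$ there is a $c(K)>0$ such that
\[
P_{X_0}(0<X(t,x)\le a)\ge c(K)\,t^{-1/2-\lambda_0}a^{2\lambda_0-1}
\]
whenever $X_0(\R)\le K$, $X_0([-K,K])\ge K^{-1}$, $t\ge K^{-1}$, $|x|\le K$
and $0<a\le\sqrt t$.
\end{theorem}

\begin{theorem}\label{dim}
Let $X_0\ne0$ and $t>0$.

\noindent(a) $P_{X_0}$-a.s., $BZ_t$ has finite $(2-2\lambda_0)$-dimensional
Hausdorff measure. In particular $\dim BZ_t\le2-2\lambda_0$.

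\noindent(b) With positive $P_{X_0}$-probability,
$\dim BZ_t=\dim\partial S_t=2-2\lambda_0$.
\end{theorem}

Behind Theorem~\ref{tail} lies the rate at which $V^\lambda$ approaches $U$.

\begin{theorem}\label{rate}
There are positive constants $C$ and $c(K)$, $K\ge1$, such that for $t>0$,
\begin{align*}
U_t(x)-V^\lambda_t(x)&\le C\,t^{-1/2-\lambda_0}\lambda^{1-2\lambda_0}
&&\text{if }\lambda>0,\ x\in\R,\\
U_t(x)-V^\lambda_t(x)&\ge c(K)\,t^{-1/2-\lambda_0}\lambda^{1-2\lambda_0}
&&\text{if }\lambda\ge t^{-1/2},\ |x|\le K\sqrt t.
\end{align*}
\end{theorem}

These are Theorems 1.2, 1.3 and 1.5 of \cite{MMP}. The statements about
Hausdorff measure and about $\partial S_t$ are additions, which our proof
gives at no extra cost.

In \cite{MMP} the rate is found in two passes, the first with a loss in the
exponent, and uses the Ornstein--Uhlenbeck process conditioned on survival.
The lower bound on the dimension rests on a pointwise two-point estimate and
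on the potential theory of a subordinator. The upper bound rests on the almost
Lipschitz modulus of continuity of $X$ near its zeros \cite{MPS,MP11} and on a
separate left tail estimate for the mass of a short interval. Hughes \cite{H}
constructed a local time on $BZ_t$ from exact two-point asymptotics, and
obtained a more direct proof of the lower bound by applying the energy method
to it. He takes the upper bound from \cite{MMP}. Recently Li and Sun
\cite{LS}, in their proof of pathwise nonuniqueness, followed \cite{MMP} to
give a self-contained derivation of the bounds on $\lambda_0$ and of estimates
for the heat kernel killed at rate $V^\lambda$.

Hughes and Perkins \cite{HP} showed that $\dim BZ_t=2-2\lambda_0$ almost
surely on $\{X_t\ne0\}$, and conjectured the same for $\partial S_t$. We do
not reprove this later almost sure result. Theorem~\ref{dim}(b) gives the
conjectured dimension of $\partial S_t$, but only with positive probability.

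Our argument has three steps.

\smallskip\noindent\emph{A comparison.} If $v>0$ solves \eqref{pde}, then
$U-v$ is a supersolution of the equation linearized at $U$, while the larger
function $U^2/v-U$ is a subsolution. So $U-v$ lies between two solutions of
the linear equation, and the exact rate follows at once
(Proposition~\ref{main}). This works for all the localized solutions we need,
whether or not they lie below $U$.

\smallskip\noindent\emph{The lower bound.} We apply the energy method to the
part of $X_t$ lying next to a gap of length $\vep$. This measure is
subadditive over clusters, so its mean energy is bounded by a product of first
moments (Section~\ref{secenergy}).

\smallskip\noindent\emph{The upper bound.} If one cluster is positive
throughout an interval, then $X(t,\cdot)$ has no zero there. This bounds the
probability that $BZ_t$ meets the interval by the difference of two solutions
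of \eqref{pde}, both of which are close to $U$ (Section~\ref{sechit}).
\smallskip

Several devices are taken from \cite{MMP}: the passage to the
Ornstein--Uhlenbeck process, smoothing over $[t/2,t]$, the use of the Palm
formula, the replacement of a killing rate by $U$ when the difference is
integrable in time, and a Tauberian step, which they trace to \cite{HS}. The
use of the energy method in this problem is due to \cite{H}. The function
$U^2/v-U=U(U/v-1)$ comes from the classical substitution $w\mapsto1/w-1$ for
the logistic equation, with $w=v/U$. Stability of self-similar solutions of
\eqref{pde} is an old subject; see \cite{KP,BK}.

Section~\ref{seclin} treats the linear equation and Section~\ref{secnonlin}
proves the comparison. Theorems~\ref{rate} and \ref{tail} are deduced in
Section~\ref{sectail}. Section~\ref{secdim} reduces Theorem~\ref{dim} to two
propositions, which are proved in the last two sections.

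\medskip\noindent\textbf{Conventions and standard facts.}
Positive constants $c,C$ may change from line to line. We write
$\mu(f)=\int f\,d\mu$, and $B$ is a Brownian motion, started at $x$ under
$E_x$, with transition density $p_t$. Apart from the Palm formula, stated in
Section~\ref{secenergy}, we use only the following properties of $X$; see
Sections II.5, II.7, III.1 and III.4 of \cite{P}.
\begin{itemize}
\item[(S1)] $X$ is Markov, and $X(t,\cdot)$ is continuous with compact support
for $t>0$. Translates and reflections of $X$ are super-Brownian motions. So is
$rX(r^{-2}t,r^{-1}x)$ for $r>0$, with initial measure $r^2X_0(r^{-1}\,\cdot)$.
\item[(S2)] For bounded Borel $\phi\ge0$,
$E_{X_0}(e^{-X_t(\phi)})=e^{-X_0(\cV_t\phi)}$, where $\cV_t\phi$ is the mild
solution of \eqref{pde} with initial value $\phi$. It satisfies
$0\le\cV_t\phi\le p_t*\phi$ and, by parabolic regularity, is $C^{1,2}$ for
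$t>0$.
\item[(S3)] Let $\N_x$ be the canonical measure. Then $\N_x(X_t\ne0)=2/t$.
Under $P_{X_0}$, $X_t$ is the sum of the atoms (clusters) of a Poisson process
with intensity $\int\N_x(X_t\in\cdot\,,X_t\neq0)\,X_0(dx)$.
\end{itemize}
By (S3),
\[
V^\lambda_t(x)=\N_x\bigl(1-e^{-\lambda X(t,0)}\bigr),\qquad
U_t(x)=\N_x(X(t,0)>0).
\]
For a non-empty bounded open interval $I$ we also set
\[
H^I_t(x)=\N_x(X_t(I)>0),\quad\text{so that}\quad
P_{X_0}(X_t(I)=0)=e^{-X_0(H^I_t)}.
\]
Each of these three functions is at most $2/t$, and satisfies
$v_{t+s}=\cV_sv_t$ by the Markov property and (S2). So each is a $C^{1,2}$
solution of \eqref{pde} for $t>0$. In particular $F$ is continuous. It is also
even, and $0\le F\le2$.

\section{The Linearized Equation}\label{seclin}

Let $Y$ be the diffusion generated by $L$. The semigroup generated by $L-F$ is
\[
T_s\varphi(x)=E^Y_x\Bigl(\varphi(Y_s)\,e^{-\int_0^sF(Y_r)\,dr}\Bigr).
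\]
The Hermite polynomials diagonalize $L$ on $L^2(m)$, with eigenvalues $-n/2$.
Hence its bounded perturbation $L-F$ is self-adjoint with compact resolvent.
As $T_s$ is positivity improving, the top eigenvalue $-\lambda_0$ is simple
and has an a.e.\ positive normalized eigenfunction $\psi_0$
\cite[Theorem XIII.44]{RS}. Since $F$ is even, so is $\psi_0$. By the spectral
theorem,
\begin{equation}\label{spec}
e^{\lambda_0s}T_s\varphi\to m(\varphi\psi_0)\,\psi_0\quad\text{in $L^2(m)$
as $s\to\infty$, for all }\varphi\in L^2(m).
\end{equation}

The linearization of \eqref{pde} at $U$ is $\cA z=0$, where
$\cA=\partial_t-\frac12\partial_x^2+U$. Its solution operator from time $1$ to
time $t\ge1$ is
\[
Q_tf(x)=E_x\Bigl(f(B_{t-1})\,e^{-\int_0^{t-1}U_{t-s}(B_s)\,ds}\Bigr).
\]
If $z$ is bounded and $C^{1,2}$ on $[1,t]\times\R$, then
\begin{equation}\label{comp}
\cA z\le0\quad\text{implies}\quad z_t\le Q_tz_1,
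\end{equation}
because It\^o's formula makes $z_{t-s}(B_s)\exp(-\int_0^sU_{t-r}(B_r)\,dr)$,
$s\le t-1$, a bounded submartingale.

Call a Borel function $f$ \emph{tame} if $|f(x)|\le Ce^{-3x^2/10}$ for some
$C$. Since $\frac3{10}>\frac14$, this implies $f/p_1\in L^2(m)$.

\begin{lemma}\label{lin}
Let $f$ be tame.

\noindent(a) For bounded Borel $\varphi$,
\[
\lim_{t\to\infty}t^{\lambda_0}\int Q_tf(x)\,\varphi(x/\sqrt t)\,dx
=m(\varphi\psi_0)\int f\psi_0\,dx.
\]
(b) There is a $C_f$ such that $\|Q_tf\|_\infty\le C_f\,t^{-1/2-\lambda_0}$
for all $t\ge1$.

\noindent(c) If $f\ge0$ and $\int f\,dx>0$, then for every $K$,
\[
\liminf_{t\to\infty}\ t^{1/2+\lambda_0}\inf_{|x|\le K\sqrt t}Q_tf(x)>0.
\]
\end{lemma}

\begin{proof}
Reverse time, and then use \eqref{scale} and the representation
$Y_r=e^{-r/2}B_{e^r-1}$. This gives
\begin{align}\label{rev}
\int Q_tf(x)\,\varphi(x/\sqrt t)\,dx
&=\int f(x)\,E_x\Bigl(\varphi(B_{t-1}/\sqrt t)\,
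e^{-\int_1^tU_s(B_{s-1})\,ds}\Bigr)dx\\
&=\int (f/p_1)\,T_{\log t}\varphi\,dm.\notag
\end{align}
Now (a) follows from \eqref{spec}. In (b) and (c) we may assume $f\ge0$ and
$t\ge2$. Since $0\le U_s\le2/s$, the Markov property gives
\[
\tfrac14\,p_{t/2}*Q_{t/2}f\le Q_tf\le p_{t/2}*Q_{t/2}f.
\]
For (b), use $p_{t/2}\le t^{-1/2}$ and (a) with $\varphi=1$. For (c), note
that $p_{t/2}(x-y)\ge c(K)t^{-1/2}$ when $|x|\le K\sqrt t$ and
$|y|\le\sqrt{t/2}$, and use (a) with $\varphi=1_{[-1,1]}$.
\end{proof}

\section{The Nonlinear Equation and the Lead Eigenvalue}\label{secnonlin}

A solution of \eqref{pde} with $0\le v_t\le2/t$ solves a heat equation with
killing rate $v_t/2\le1/t$. So the Feynman--Kac formula gives
\begin{equation}\label{heat}
(s/t)\,p_{t-s}*v_s\le v_t\le p_{t-s}*v_s\qquad\text{for }s<t.
\end{equation}
By translation invariance,
$\int U_s\,dx=\N_0(\mathrm{Leb}\{x:X(s,x)>0\})>0$ for all $s>0$, and so
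\eqref{heat} shows that $U>0$ everywhere. The formulas in terms of $\N_x$ then
give
\[
0<V^\lambda<U\le H^{(-1,1)},\qquad H^I_t(x)\ge U_t(x-y)>0\quad(y\in I).
\]
We need a Gaussian tail for $H^I$. This is classical (see \cite{DIP}), and the
proof is short enough to include.

\begin{lemma}\label{gauss}
If $t\le1$ and $d=\mathrm{dist}(x,I)\ge1$, then $H^I_t(x)\le6e^{-(d-1)^2/2}$.
\end{lemma}

\begin{proof}
We may assume $\sup I=0$ and $x=d$. Let $v_t=\cV_t\phi$, where $\phi\ge0$ is
continuous with compact support in $I$. On $y>0$ the function $6/y^2$ solves
\eqref{pde}. It dominates $v$ at time $0$ and near $y=0$, and $v_t(y)\to0$ as
$y\to\infty$, uniformly in $t\le1$. By the maximum principle,
$v_t(y)\le6/y^2$. Now stop the bounded submartingale $v_{t-s}(B_s)$, $s\le t$,
when $B$ hits $1$. Since $v_0=0$ on $[1,\infty)$,
\[
v_t(d)\le6P_d\Bigl(\min_{s\le1}B_s\le1\Bigr)\le6e^{-(d-1)^2/2}.
\]
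Finally let $\phi\uparrow\infty$ on $I$, so that $v\uparrow H^I$.
\end{proof}

The next result is the basis of all three theorems.

\begin{prop}\label{main}
Let $v$ be a $C^{1,2}$ solution of \eqref{pde} on $[\frac18,\infty)\times\R$
such that $0<v\le H^I$ for some bounded open interval $I$. Then $F$, $v_1$ and
$F^2/v_1$ are tame, and for $t\ge1$,
\begin{equation}\label{sandwich}
Q_t(F-v_1)\le U_t-v_t\le Q_t\bigl(F^2/v_1-F\bigr).
\end{equation}
Consequently there is a $C_v$ such that
\begin{equation}\label{close}
\|U_t-v_t\|_\infty\le C_v\,t^{-1/2-\lambda_0}\qquad\text{for all }t\ge1.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{heat}, $v_1(x)\ge\frac18p_{7/8}*v_{1/8}(x)\ge ce^{-4(|x|+1)^2/7}$.
Together with Lemma~\ref{gauss} this gives
\begin{equation}\label{tails}
v_1(x)\ge ce^{-3x^2/5},\qquad F(x)+v_1(x)\le Ce^{-9x^2/20}.
\end{equation}
As $\frac9{10}-\frac35=\frac3{10}$, the three functions are tame. In
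particular $F^2\le Cv_1$, so \eqref{heat} and Jensen's inequality give
\[
U_t^2\le p_{t-1}*F^2\le C\,p_{t-1}*v_1\le Ct\,v_t .
\]
Thus $U^2/v$ is bounded on $[1,t]\times\R$ for every $t$.

Both $U$ and $v$ solve \eqref{pde}, so by the chain rule
\[
\Bigl(\partial_t-\frac12\partial_x^2\Bigr)\frac{U^2}v
=-\frac{2U}v\cdot\frac{U^2}2+\frac{U^2}{v^2}\cdot\frac{v^2}2
-v\Bigl(\partial_x\frac Uv\Bigr)^2 .
\]
Also $\cA U=U^2/2$ and $\cA v=Uv-v^2/2$. Therefore
\[
\cA(U-v)=\frac12(U-v)^2\ge0,\qquad
\cA\Bigl(\frac{U^2}v-U\Bigr)=-v\Bigl(\partial_x\frac Uv\Bigr)^2\le0 .
\]
Moreover $(U^2/v-U)-(U-v)=(U-v)^2/v\ge0$. Applying \eqref{comp} to $v-U$ and
to $U^2/v-U$, we obtain
\[
Q_t(F-v_1)\le U_t-v_t\le U_t^2/v_t-U_t\le Q_t\bigl(F^2/v_1-F\bigr).
\]
This is \eqref{sandwich}, and \eqref{close} follows from Lemma~\ref{lin}(b).
\end{proof}

The proposition applies to $v=V^1$, and $F-V^1_1>0$. So \eqref{sandwich} and
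Lemma~\ref{lin}(c) give
\begin{equation}\label{far}
U_t(x)-V^1_t(x)\ge c(K)\,t^{-1/2-\lambda_0}\qquad\text{for }|x|\le K\sqrt t
\end{equation}
when $t$ is large. Since $U-V^1$ is positive and continuous, \eqref{far} holds
for all $t\ge1$ after $c(K)$ is decreased.

\begin{prop}\label{lam}
$\frac12<\lambda_0<1$.
\end{prop}

\begin{proof}
By \eqref{far} and \eqref{scale},
\[
c\,t^{1/2-\lambda_0}\le t\bigl(U_t(0)-V^1_t(0)\bigr)
=F(0)-V_1^{\sqrt t}(0)\to0\qquad\text{as }t\to\infty,
\]
so $\lambda_0>\frac12$.

For the other bound we use the familiar fact that translation invariance
provides a solution of the linearized equation. Substituting \eqref{scale} in
\eqref{pde} gives
\[
(e^{x^2/2}F')'=e^{x^2/2}F(F-2).
\]
Hence $F$ is smooth, and $F'(0)=0$ and \eqref{tails} give
$|F'(x)|\le C|x|e^{-9x^2/20}$. So $F'$ is tame. Differentiating \eqref{pde}
gives $\cA(\partial_xU)=0$, whence $Q_tF'(x)=t^{-3/2}F'(x/\sqrt t)$ by
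\eqref{comp}. Take $f=\varphi=F'$ in Lemma~\ref{lin}(a). The limit is zero
because $F'$ is odd and $\psi_0$ is even. Thus
$t^{\lambda_0-1}\int(F')^2\,dx\to0$. As $F$ is not constant, $\lambda_0<1$.
\end{proof}

\section{The Left Tail of the Density}\label{sectail}

\begin{proof}[Proof of Theorem~\ref{rate}]
By \eqref{scale},
$(U_t-V^\lambda_t)(x)=\lambda^2(U_{\lambda^2t}-V^1_{\lambda^2t})(\lambda x)$,
so it is enough to take $\lambda=1$. The lower bound is then \eqref{far}. The
upper bound is \eqref{close} for $t\ge1$. For $t<1$ it follows from
$U_t\le2/t$ and $\lambda_0>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Put
\[
\ell(\lambda)=E_{X_0}\bigl(e^{-\lambda X(t,x)}1(X(t,x)>0)\bigr)
=e^{-X_0(V^\lambda_t(\cdot-x))}-e^{-X_0(U_t(\cdot-x))}
\]
and $D(\lambda)=\int(U_t-V^\lambda_t)(y-x)\,X_0(dy)$. By the mean value
theorem,
\[
e^{-2X_0(\R)/t}D(\lambda)\le\ell(\lambda)\le D(\lambda).
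\]
Since $P_{X_0}(0<X(t,x)\le a)\le e\,\ell(1/a)$, part (a) follows from
Theorem~\ref{rate}.

Under the hypotheses of (b) we have $X_0(\R)/t\le K^2$, and
$|y-x|\le2K^{3/2}\sqrt t$ for $|y|\le K$. So Theorem~\ref{rate} gives
$c_1,c_2>0$, depending only on $K$, such that for $\lambda\ge t^{-1/2}$,
\[
\ell(\lambda)\ge c_1t^{-1/2-\lambda_0}\lambda^{1-2\lambda_0},\qquad
\ell(\lambda/2)\le c_2t^{-1/2-\lambda_0}\lambda^{1-2\lambda_0}.
\]
Splitting the expectation according to whether $X(t,x)\le a$, we get
\[
\ell(\lambda)\le P_{X_0}(0<X(t,x)\le a)+e^{-\lambda a/2}\ell(\lambda/2).
\]
Choose $M\ge1$ with $c_2e^{-M/2}\le c_1/2$. Taking
$\lambda=M/a\ge t^{-1/2}$ proves (b).
\end{proof}

\section{Proof of Theorem~\ref{dim}}\label{secdim}

\subsection{The Lower Bound}

Let $J=(2,3)$. For a finite measure $\nu$ and $\vep>0$, define
\[
M_\vep[\nu](dx)=\vep^{-2\lambda_0}\,1\bigl(\nu(x+\vep J)=0\bigr)\,\nu(dx).
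\]
Fix $t>0$ and write $M_\vep=M_\vep[X_t]$. For $M_\vep$-a.e.\ $x$, the point
$x$ belongs to $S_t$ and the open interval $x+\vep J$ misses $S_t$. So
$M_\vep$ is carried by the points of $S_t$ within distance $3\vep$ of
$\partial S_t$. Let
\[
\cE_\beta(\mu)=\iint|x-y|^{-\beta}\mu(dx)\mu(dy)
\]
be the $\beta$-energy of $\mu$, so that $\cE_0(\mu)=\mu(\R)^2$.

\begin{prop}\label{energy}
(a) $\inf_{0<\vep\le\sqrt t}\N_0(M_\vep(\R))>0$.

\noindent(b) If $0\le\beta<2-2\lambda_0$, then
$\sup_{\vep>0}\N_0(\cE_\beta(M_\vep))<\infty$.
\end{prop}

The proof is in Section~\ref{secenergy}. Granting it, the lower bound is a
standard compactness argument, for which $M_\vep$ need not converge.

\begin{theorem}\label{lower}
If $X_0\ne0$, then $P_{X_0}(\dim\partial S_t\ge2-2\lambda_0)>0$.
\end{theorem}

\begin{proof}
Work first under the probability $P^*=\N_0(\,\cdot\mid X_t\ne0)$.
Proposition~\ref{energy} with $\beta=0$ and the Paley--Zygmund inequality give
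a $\delta>0$ such that $P^*(M_\vep(\R)\ge\delta)\ge2\delta$ for all
$\vep\le\sqrt t$. Let $0<\beta<2-2\lambda_0$. By Markov's inequality there is
an $R$ such that $P^*(\cE_\beta(M_\vep)>R)\le\delta$ for all $\vep$. Hence,
with $P^*$-probability at least $\delta$,
\[
M_{1/n}(\R)\ge\delta\quad\text{and}\quad\cE_\beta(M_{1/n})\le R
\qquad\text{for infinitely many }n.
\]
On this event normalize these $M_{1/n}$ to be probability measures. They live
on the compact set $S_t$, so a subsequence converges weakly. The limit is
carried by the closed set $\partial S_t$, and by lower semicontinuity its
$\beta$-energy is at most $R/\delta^2$. A set carrying a probability measure
of finite $\beta$-energy has dimension at least $\beta$
\cite[Theorem 4.27]{MoP}. Since $\delta$ does not depend on $\beta$, letting
$\beta\uparrow2-2\lambda_0$ gives
\[
P^*(\dim\partial S_t\ge2-2\lambda_0)\ge\delta.
\]
By (S3), with positive $P_{X_0}$-probability $X_t$ consists of exactly one
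cluster. Given this, it is a random translate of a sample from $P^*$.
\end{proof}

\subsection{The Upper Bound}

The following hitting estimate is proved in Section~\ref{sechit}.

\begin{prop}\label{hit}
There is a $C$ such that for all $X_0$, $t,\vep>0$ and $x\in\R$,
\[
P_{X_0}\bigl(BZ_t\cap(x-\vep,x+\vep)\ne\emptyset\bigr)
\le CX_0(\R)\,t^{-1/2-\lambda_0}\vep^{2\lambda_0-1}.
\]
\end{prop}

Fix a positive integer $R$. Let $N_n$ count the intervals
$(\frac{j-1}n,\frac{j+1}n)$, $|j|\le Rn$, that meet $BZ_t$. By the
proposition, $E_{X_0}(N_n)=O(n^{2-2\lambda_0})$. Fatou's lemma then shows that
$\liminf_n(2/n)^{2-2\lambda_0}N_n<\infty$ a.s. This lower limit bounds the
$(2-2\lambda_0)$-dimensional Hausdorff measure of $BZ_t\cap[-R,R]$. Since
$BZ_t$ is bounded, Theorem~\ref{dim}(a) follows. Part (b) follows from (a),
Theorem~\ref{lower} and the inclusion $\partial S_t\subset BZ_t$.\qed

\section{Proof of Proposition~\ref{energy}}\label{secenergy}

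We use the Palm formula for the canonical measure \cite[Section 4.1]{DP}, with
the ancestral path read backwards from its endpoint. Fix $z\in\R$ and $s>0$.
Let $B$ start at $0$ and put $\xi=z-B_s$, so that $r\mapsto\xi+B_{s-r}$ is a
Brownian motion which starts at $z$ and ends at $\xi$. Given $B$, let
$\{\nu_i\}$ be a Poisson process of non-zero finite measures with intensity
$\int_0^s\N_{\xi+B_r}(X_r\in\cdot)\,dr$. The formula says that for measurable
$G\ge0$,
\begin{equation}\label{palm}
\N_z\Bigl(\int G(x,X_s)\,X_s(dx)\Bigr)
=E\Bigl(G\Bigl(\xi,\sum_i\nu_i\Bigr)\Bigr).
\end{equation}
Let $A$ be the event that no $\nu_i$ charges $\xi+\vep J$. By translation
invariance,
\[
P(A\mid B)=\exp\Bigl(-\int_0^sH^{\vep J}_r(B_r)\,dr\Bigr).
\]
Let $k^\vep_s$ be the sub-probability density at time $s$ of a Brownian motion
started at $0$ and killed at rate $H^{\vep J}_r(B_r)$. Then
$P(A)=\|k^\vep_s\|_1$, and \eqref{palm} gives the mean measure
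\begin{equation}\label{mean}
\N_z\bigl(M_\vep[X_s](dy)\bigr)=\vep^{-2\lambda_0}k^\vep_s(z-y)\,dy.
\end{equation}

\begin{lemma}\label{surv}
For all $s,\vep>0$,
\[
\|k^\vep_s\|_1\le C(\vep^2/s)^{\lambda_0},\qquad
\|k^\vep_s\|_\infty\le Cs^{-1/2}(\vep^2/s)^{\lambda_0}.
\]
If $\vep^2\le s$, then also $\|k^\vep_s\|_1\ge c(\vep^2/s)^{\lambda_0}$.
\end{lemma}

\begin{proof}
By (S1), $H^{\vep J}_r(x)=\vep^{-2}H^J_{r/\vep^2}(x/\vep)$. So by Brownian
scaling we may take $\vep=1$, and we drop the superscript. The function
$k_1\le p_1$ is tame. Its integral is positive, because by Lemma~\ref{gauss} a
path that stays in $(-1,1)$ up to time $1$ is killed at rate at most $6$. For
$s\ge1$,
\[
\|k_s\|_1=\int k_1(x)\,E_x\Bigl(e^{-\int_1^sH^J_r(B_{r-1})\,dr}\Bigr)dx.
\]
By \eqref{close} with $v=H^J$, and because $\lambda_0>\frac12$,
\[
\kappa:=\int_1^\infty\|H^J_r-U_r\|_\infty\,dr<\infty.
\]
Comparing with \eqref{rev}, we see that $\|k_s\|_1$ is within a factor
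$e^\kappa$ of $\int Q_sk_1\,dx$. This integral is non-increasing in $s$, and
by Lemma~\ref{lin}(a) it is asymptotic to a positive multiple of
$s^{-\lambda_0}$. This proves both bounds on $\|k_s\|_1$ for $s\ge1$. For
$s<1$ the upper bound is trivial. The bound on $\|k_s\|_\infty$ follows from
$k_s\le p_{s/2}*k_{s/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
By \eqref{mean} and Lemma~\ref{surv}, $\N_0(M_\vep(\R))\ge ct^{-\lambda_0}$
for $\vep\le\sqrt t$. This is (a).

For (b), note that $\beta<1$, and put
$\Phi_x(\nu)=\int|x-y|^{-\beta}M_\vep[\nu](dy)$. Use \eqref{mean}, split the
integral at $|x-y|=\sqrt s$, and apply Lemma~\ref{surv}. For all $x,z,s$ and
$\vep$ this gives
\begin{equation}\label{pot}
\N_z\bigl(\Phi_x(X_s)\bigr)
\le\vep^{-2\lambda_0}\Bigl(\frac{2s^{(1-\beta)/2}}{1-\beta}\|k^\vep_s\|_\infty
+s^{-\beta/2}\|k^\vep_s\|_1\Bigr)\le C_\beta\,s^{-\lambda_0-\beta/2}.
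\end{equation}
An interval not charged by $\sum_i\nu_i$ is not charged by any $\nu_i$. Hence
$\Phi_x(\sum_i\nu_i)\le\sum_i\Phi_x(\nu_i)$. Apply \eqref{palm} with $z=0$,
$s=t$ and $G(x,\nu)=1(\nu(x+\vep J)=0)\,\Phi_x(\nu)$ to get
\[
\N_0\bigl(\cE_\beta(M_\vep)\bigr)
\le\vep^{-2\lambda_0}E\Bigl(1_A\sum_i\Phi_\xi(\nu_i)\Bigr).
\]
Given $B$ and the event $A$, the $\nu_i$ still form a Poisson process, whose
intensity is the original one restricted to measures that do not charge
$\xi+\vep J$. Drop this restriction and use \eqref{pot}:
\[
\N_0\bigl(\cE_\beta(M_\vep)\bigr)
\le\vep^{-2\lambda_0}P(A)\int_0^tC_\beta\,r^{-\lambda_0-\beta/2}\,dr .
\]
Here $\vep^{-2\lambda_0}P(A)\le Ct^{-\lambda_0}$ by Lemma~\ref{surv}, and the
integral is finite because $\beta<2-2\lambda_0$.
\end{proof}

\section{Proof of Proposition~\ref{hit}}\label{sechit}

Let $\theta=\frac1{10}$. For $I=(-\eta,\eta)$ put
\[
g(y)=\N_y\bigl(X(\theta,\cdot)>0\text{ throughout }I\bigr)\le H^I_\theta(y).
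\]
Since the density is continuous, $g$ increases to $U_\theta$ as
$\eta\downarrow0$. So we may fix $\eta>0$, once and for all, such that
$\int g\,dy>0$. For $t>\theta$ set $v_t=\cV_{t-\theta}\,g$. By (S2),
$v_t\le\cV_{t-\theta}H^I_\theta=H^I_t$. Also $v_t(y)>0$, because
$X_{t-\theta}(g)$ has mean $p_{t-\theta}*g(y)>0$ under $P_{\delta_y}$. Thus
Proposition~\ref{main} applies both to $v$ and to $H^I$, and the triangle
inequality gives
\begin{equation}\label{pinch}
\|H^I_t-v_t\|_\infty\le Ct^{-1/2-\lambda_0}\qquad\text{for }t\ge1.
\end{equation}

Let $t\ge1$. By the Markov property and (S3), given $X_{t-\theta}$ the measure
$X_t$ is a Poisson sum of clusters of age $\theta$. The number of these
clusters that are positive throughout $I$ is Poisson with mean
$X_{t-\theta}(g)$. If $X(t,\cdot)$ has a zero in $I$, this number is $0$.
Therefore
\[
P_{X_0}\bigl(X(t,\cdot)\text{ has a zero in }I\bigr)
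\le E_{X_0}\bigl(e^{-X_{t-\theta}(g)}\bigr)=e^{-X_0(v_t)}.
\]
The event on the left contains the two disjoint events
$\{BZ_t\cap I\ne\emptyset\}$ and $\{X_t(I)=0\}$. So by \eqref{pinch},
\[
P_{X_0}(BZ_t\cap I\ne\emptyset)\le e^{-X_0(v_t)}-e^{-X_0(H^I_t)}
\le X_0(H^I_t-v_t)\le CX_0(\R)\,t^{-1/2-\lambda_0}.
\]
The final bound also holds for $t<1$, since
$P_{X_0}(X_t\ne0)\le2X_0(\R)/t$ and $\lambda_0>\frac12$.

For a general interval, translate $x$ to $0$ and apply the scaling in (S1)
with $r=\eta/\vep$. It takes $(-\vep,\vep)$ to $I$, and multiplies both time
and initial mass by $r^2$. Hence
\begin{align*}
P_{X_0}\bigl(BZ_t\cap(x-\vep,x+\vep)\ne\emptyset\bigr)
&\le Cr^2X_0(\R)\,(r^2t)^{-1/2-\lambda_0}\\
&=CX_0(\R)\,t^{-1/2-\lambda_0}(\vep/\eta)^{2\lambda_0-1}.
\end{align*}
As $\eta$ is a universal constant, this proves the proposition.\qed

\end{document}
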